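\documentclass[a4paper,british]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{babel}
\usepackage{mathtools,amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}
\newtheorem{hyp}[thm]{Hypotheses}
\newtheorem*{defn*}{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\partial_{t,\rho}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}_{\rho}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}

\title{A Short Proof of Maximal Regularity for Non-Autonomous Evolutionary Equations}
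\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Trostorff and Waurick proved that a non-autonomous evolutionary equation of
parabolic type has maximal regularity if it is positive definite in both
$L_2$ and $H^{1/2}$ with respect to time. We give a short, self-contained
proof under the same hypotheses. The first order system is tested with one
diagonal Fourier multiplier, chosen so that the spatial operator drops out.
This yields a coercivity estimate, from which the Riesz representation theorem
produces the regular solution directly. The method also shows that conditions
in $H^{1/2}$ are needed for the second row of the system only. In particular,
the commutator criterion of Trostorff and Waurick remains true with a
time-dependent coefficient under the time derivative.
\end{abstract}

\noindent\textbf{MSC2020}: 35B65, 35R20, 35K90, 26A33

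\noindent\textbf{Keywords}: Non-autonomous maximal regularity, Evolutionary
equations, Hidden coercivity, Lions' representation theorem

\section{Introduction}

Many linear time-dependent problems can be written as an evolutionary equation
in the sense of Picard \cite{Picard2009},
\[
(\partial_t\cM+\cN+A)U=F,
\]
posed in an exponentially weighted $L_2$-space on the time axis. Here $\cM$ and
$\cN$ are bounded and may act in both time and space, while $A$ is a
skew-selfadjoint spatial operator. The solution theory in
\cite{Picard2009,Waurick2015} inverts the \emph{closure} of the operator sum.
A solution found in this way need not lie in the domain of either unbounded
summand, which leads to the following question.

\begin{problem}[{cf.\ \cite[Problem 1.2]{TW}}]\label{prob}
For which $\cM$, $\cN$ and $F$ does $U$ belong to
$\dom(\partial_t\cM)\cap\dom(A)$?
\end{problem}

This is a counterpart of Lions' problem for non-autonomous forms, surveyed in
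\cite{ADF}. There, half a time derivative of the coefficients is the critical
amount of regularity; see \cite{AE,DZ} for positive results and
\cite{Fackler,Niebel} for counterexamples. Problem~\ref{prob} has been studied
for systems of parabolic type,
\[
\left(\partial_t\begin{pmatrix}\cM_{00}&0\\0&0\end{pmatrix}
+\begin{pmatrix}\cN_{00}&\cN_{01}\\ \cN_{10}&\cN_{11}\end{pmatrix}
+\begin{pmatrix}0&-C^*\\C&0\end{pmatrix}\right)
\begin{pmatrix}u\\v\end{pmatrix}=\begin{pmatrix}f\\g\end{pmatrix},
\]
with $\cM_{00}$ strictly positive definite. The autonomous case is treated in
\cite{PTW}. For non-autonomous coefficients, Trostorff and Waurick
\cite[Theorem 4.1]{TW} obtained maximal regularity for all
$(f,g)\in L_2\times H^{1/2}$, the main assumption being strict positive
definiteness of $\partial_t\cM+\cN$ in $L_2$ and in $H^{1/2}$.

Their proof, the only one we know of, begins with a solution theory in
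$H^{1/2}$. This uses interpolation, regularisation and the determination of a
core for the adjoint, and it supplies a dense set of data with smooth
solutions. For these solutions $v$ is eliminated by inverting $\cN_{11}$, and
coupled estimates for $\partial_tu$ and $\partial_t^{1/2}Cu$ are combined into
a polynomial inequality.

The proof in this article needs none of these steps. We test the system with
\begin{equation}\label{eq:introT}
\bigl(\partial_tu+\lambda|\partial_t|u,\;
\partial_t^*v+\lambda|\partial_t|v\bigr).
\end{equation}
The two multipliers are adjoint to each other. Therefore the contributions of
$C$ and $-C^*$ cancel in the real part, and for large $\lambda$ the rest is
coercive on $H^1\times H^{1/2}$. This space does not involve $C$. Lions'
representation theorem, which we derive from that of Riesz, gives a weak
solution in it, and the spatial regularity is then read off from the equation.

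The ingredients have a history. Making a parabolic operator coercive by a
multiplier in time goes back to Kaplan \cite{Kaplan}. Closest to our argument
is that of Dier and Zacher \cite[Section 3]{DZ}, who apply the Lax--Milgram
lemma to $u'+\mathcal{A}u=f$ after testing with a combination of $u$, $u'$ and
$|\partial_t|u$. The first entry of \eqref{eq:introT} is a weighted version of
their test function, and its two summands are also used, in separate estimates,
in \cite{TW}. The representation theorem was applied to maximal regularity for
forms in \cite{Lions,ADLO}. What we add is the second entry of
\eqref{eq:introT}, which is related to the familiar change of sign in one row
of a saddle point system. It allows us to work with the system as it stands.
To follow \cite{DZ} instead, one would have to invert $\cN_{11}$ in $H^{1/2}$,
estimate the resulting second order form, accommodate $\cM_{00}$ and the
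source term $C^*\cN_{11}^{-1}g$, and finally recover $v$.

Section~\ref{sec:frame} fixes the setting and proves two standard lemmas.
Section~\ref{sec:main} contains the theorem and its complete proof.
Section~\ref{sec:appl} is a supplement: we weaken the hypotheses and obtain an
extension of the second main result of \cite{TW}, the commutator criterion.
Section~\ref{sec:concl} concludes.

\section{The Framework}\label{sec:frame}

Throughout, $\rho>0$ is fixed. Hilbert spaces are complex, and inner products
are linear in the second argument. Sums and products of operators have their
natural domains, and domains of closed operators carry the graph norm.

\begin{defn*}
For a Hilbert space $K$ let
$L_{2,\rho}(\R;K)\coloneqq L_2(\R,\mathrm{e}^{-2\rho t}\dd t;K)$, and let $\D$
be the weak derivative in this space. The unitary Fourier--Laplace
transformation $\phi\mapsto\mathcal{F}(\mathrm{e}^{-\rho\,\cdot}\phi)$ turns
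$\D$ into multiplication by the \emph{symbol} $z=\mathrm{i}\xi+\rho$,
$\xi\in\R$. The operators $\D^*$, $|\D|$ and $\D^\alpha$ have the symbols
$\overline z$, $|z|$ and $z^\alpha$. For $\alpha\geq0$ we put
\[
H_\rho^\alpha(\R;K)\coloneqq\dom(\D^\alpha),\qquad
\langle\psi,\phi\rangle_{\rho,\alpha}\coloneqq
\langle\D^\alpha\psi,\D^\alpha\phi\rangle_{L_{2,\rho}(\R;K)}.
\]
\end{defn*}

Each of these spaces embeds continuously and densely into those of lower order.
Spatial operators are applied pointwise in time and commute with functions of
$\D$. If $P$ has a symbol of modulus at most $|z|$, then Plancherel's theorem
and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:half}
\langle\psi,|\D|\phi\rangle_{\rho,0}=\langle\psi,\phi\rangle_{\rho,1/2},
\qquad
|\langle\psi,P\phi\rangle_{\rho,0}|\leq\|\psi\|_{\rho,1/2}\|\phi\|_{\rho,1/2}
\end{equation}
for $\psi\in H_\rho^{1/2}(\R;K)$ and $\phi\in H_\rho^1(\R;K)$.

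We next list those assumptions of \cite[Theorem 4.1]{TW} which concern
$L_{2,\rho}$.

\begin{hyp}\label{hyp}
Let $H=H_0\oplus H_1$ with Hilbert spaces $H_0,H_1$, and let
$C\colon\dom(C)\subseteq H_0\to H_1$ be linear, closed and densely defined. Let
\[
A=\begin{pmatrix}0&-C^*\\C&0\end{pmatrix},\qquad
\cM=\begin{pmatrix}\cM_{00}&0\\0&0\end{pmatrix},\qquad
\cN=\begin{pmatrix}\cN_{00}&\cN_{01}\\ \cN_{10}&\cN_{11}\end{pmatrix},
\]
where $\cM,\cN\in L(L_{2,\rho}(\R;H))$. There are
$\cM'\in L(L_{2,\rho}(\R;H))$ and $c>0$ such that
\begin{equation}\label{eq:comm}
\cM\D\subseteq\D\cM-\cM'
\end{equation}
and, for all $\phi=(u,v)\in H_\rho^{3/2}(\R;H)$,
\begin{align}
\Re\langle\cM_{00}u,u\rangle_{\rho,0}&\geq c\|u\|_{\rho,0}^2,\label{eq:pdM}\\
\Re\langle(\D\cM+\cN)\phi,\phi\rangle_{\rho,0}&\geq c\|\phi\|_{\rho,0}^2.
\label{eq:pd0}
\end{align}
\end{hyp}

The operator $A$ is skew-selfadjoint in $L_{2,\rho}(\R;H)$ with domain
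$L_{2,\rho}(\R;\dom(A))$. By density, \eqref{eq:pdM} holds on all of
$L_{2,\rho}(\R;H_0)$, and \eqref{eq:comm} forces $\cM'=\diag(\cM_{00}',0)$.
We abbreviate $\cB\coloneqq\D\cM+\cN$. Then
\begin{equation}\label{eq:B}
\cB\phi=\begin{pmatrix}\cM_{00}\D u\\0\end{pmatrix}+(\cM'+\cN)\phi
\qquad\bigl(\phi=(u,v)\in H_\rho^1(\R;H_0)\times L_{2,\rho}(\R;H_1)\bigr).
\end{equation}

The first lemma provides uniqueness. It is the easy part of the solution theory
in \cite[Theorem 3.4]{Waurick2015}.

\begin{lem}\label{lem:unique}
Under Hypotheses~\ref{hyp}, the operator $\cB+A$ is closable in
$L_{2,\rho}(\R;H)$, and
$\|\overline{(\cB+A)}U\|_{\rho,0}\geq c\|U\|_{\rho,0}$ for all
$U\in\dom(\overline{\cB+A})$.
\end{lem}

\begin{proof}
By \eqref{eq:pdM}, $\cM_{00}$ is invertible, and hence so is
$G\coloneqq\cM_{00}+\cM_{00}'(s+\D)^{-1}$ for large $s>0$. The injective
operator $(s+\D)\cM_{00}$ extends the surjective operator $G(s+\D)$, so the two
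are equal. Thus $\dom(\cB)$ is the space in \eqref{eq:B}, and \eqref{eq:pd0}
extends to $\dom(\cB)$ by density. Since $\Re\langle AU,U\rangle_{\rho,0}=0$,
the asserted inequality holds on $\dom(\cB+A)$. Finally, $(\cB+A)^*$ extends
the densely defined operator $\cM^*\D^*+\cN^*-A$. So $\cB+A$ is closable, and
the inequality passes to the closure.
\end{proof}

The second lemma provides existence. It is Lions' representation theorem
\cite[Chap.~III, Th\'eor\`eme 1.1]{Lions}; see also \cite[Section 2]{ACE}.

\begin{lem}\label{lem:Lions}
Let $\Phi$ be a subspace of a Hilbert space $X$ and $c>0$. Let
$e\colon X\times\Phi\to\mathbb{C}$ be sesquilinear, with $e(\cdot,\phi)$
continuous and $\Re e(\phi,\phi)\geq c\|\phi\|_X^2$ for each $\phi\in\Phi$.
Then for every bounded linear functional $\ell$ on $(\Phi,\|\cdot\|_X)$ there
is $U\in X$ with $e(U,\cdot)=\ell$ and $\|U\|_X\leq\|\ell\|/c$.
\end{lem}

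\begin{proof}
By the Riesz theorem, $e(\cdot,\phi)=\langle\cdot,J\phi\rangle_X$ for a linear
map $J\colon\Phi\to X$, and $\|J\phi\|_X\geq c\|\phi\|_X$ by coercivity. Hence
$J\phi\mapsto\ell(\phi)$ is a well-defined functional of norm at most
$\|\ell\|/c$. Take for $U$ its Riesz representative in the closure of
$J[\Phi]$.
\end{proof}

\section{Maximal regularity for evolutionary equations}\label{sec:main}

The following is \cite[Theorem 4.1]{TW}, together with the additional
regularity and the estimate in \cite[Corollary 4.4 and Remark 4.5(a)]{TW}.

\begin{thm}[Trostorff--Waurick]\label{thm:main}
Assume Hypotheses~\ref{hyp}. Suppose that $\cM'$ and $\cN$ restrict to bounded
operators on $H_\rho^{1/2}(\R;H)$ and that
\begin{equation}\label{eq:pd12}
\Re\langle(\D\cM+\cN)\phi,\phi\rangle_{\rho,1/2}\geq c\|\phi\|_{\rho,1/2}^2
\qquad(\phi\in H_\rho^{3/2}(\R;H)).
\end{equation}
Then
\[
\cS\coloneqq\bigl(\overline{\D\cM+\cN+A}\bigr)^{-1}
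\in L(L_{2,\rho}(\R;H))\cap L(H_\rho^{1/2}(\R;H)).
\]
For $f\in L_{2,\rho}(\R;H_0)$ and $g\in H_\rho^{1/2}(\R;H_1)$, the solution
$(u,v)=\cS(f,g)$ satisfies
\begin{align*}
u&\in H_\rho^1(\R;H_0)\cap H_\rho^{1/2}(\R;\dom(C)),\\
v&\in H_\rho^{1/2}(\R;H_1)\cap L_{2,\rho}(\R;\dom(C^*)).
\end{align*}
In particular, it solves the equation without the closure bar. Moreover, with
$\kappa$ independent of $f$ and $g$,
\begin{equation}\label{eq:est}
\|u\|_{\rho,1}+\|Cu\|_{\rho,1/2}+\|v\|_{\rho,1/2}+\|C^*v\|_{\rho,0}
\leq\kappa\bigl(\|f\|_{\rho,0}+\|g\|_{\rho,1/2}\bigr).
\end{equation}
\end{thm}

For the proof we introduce the Hilbert spaces of solutions and of data,
\[
X\coloneqq H_\rho^1(\R;H_0)\oplus H_\rho^{1/2}(\R;H_1),\qquad
Y\coloneqq L_{2,\rho}(\R;H_0)\oplus H_\rho^{1/2}(\R;H_1),
\]
and the test space $\Phi\coloneqq H_\rho^2(\R;\dom(A))\subseteq X$. For
$\lambda>0$ we define on $\Phi$
\[
T\coloneqq Q+\lambda|\D|,\qquad\text{where}\quad
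Q\coloneqq\begin{pmatrix}\D&0\\0&\D^*\end{pmatrix}.
\]

\begin{lem}\label{lem:key}
Let $\phi=(u,v)\in\Phi$.

(a) For every $\lambda>0$ we have $\Re\langle A\phi,T\phi\rangle_{\rho,0}=0$.

(b) Under the assumptions of Theorem~\ref{thm:main}, let $k$ be the norm of
$\cM'+\cN$ on $H_\rho^{1/2}(\R;H)$ and $\lambda\coloneqq1+k/c$. Then
$\Re\langle\cB\phi,T\phi\rangle_{\rho,0}\geq c\|\phi\|_X^2$.
\end{lem}

\begin{proof}
(a) With $P\coloneqq\D+\lambda|\D|$ we have $T\phi=(Pu,P^*v)$. Therefore
\[
\langle A\phi,T\phi\rangle_{\rho,0}
=\langle Cu,P^*v\rangle_{\rho,0}-\langle C^*v,Pu\rangle_{\rho,0}
=\langle PCu,v\rangle_{\rho,0}-\langle v,PCu\rangle_{\rho,0},
\]
which is purely imaginary.

(b) By \eqref{eq:B}, \eqref{eq:pdM} and \eqref{eq:half},
\begin{align*}
\Re\langle\cB\phi,Q\phi\rangle_{\rho,0}
&=\Re\langle\cM_{00}\D u,\D u\rangle_{\rho,0}
+\Re\langle(\cM'+\cN)\phi,Q\phi\rangle_{\rho,0}\\
&\geq c\|u\|_{\rho,1}^2-k\|\phi\|_{\rho,1/2}^2.
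\end{align*}
Also $\cB\phi\in H_\rho^{1/2}(\R;H)$ by \eqref{eq:B} and \eqref{eq:comm}, so
\eqref{eq:half} and \eqref{eq:pd12} give
\[
\Re\langle\cB\phi,\lambda|\D|\phi\rangle_{\rho,0}
=\lambda\Re\langle\cB\phi,\phi\rangle_{\rho,1/2}
\geq(c+k)\|\phi\|_{\rho,1/2}^2.
\]
Add the two inequalities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\lambda$ as in Lemma~\ref{lem:key}(b), and let $F=(f,g)\in Y$. Since
$\Re z>0$, the symbols $z+\lambda|z|$ and $\overline z+\lambda|z|$ of the
entries of $T$ have modulus between $\lambda|z|$ and $(1+\lambda)|z|$. Hence
$T[\Phi]=H_\rho^1(\R;\dom(A))$ and, using \eqref{eq:half} in the second
component,
\[
|\langle F,T\phi\rangle_{\rho,0}|\leq(1+\lambda)\|F\|_Y\|\phi\|_X
\qquad(\phi\in\Phi).
\]
The form
\[
e(U,\phi)\coloneqq\langle\cB U,T\phi\rangle_{\rho,0}
-\langle U,AT\phi\rangle_{\rho,0}\qquad(U\in X,\ \phi\in\Phi)
\]
is continuous in $U$ by \eqref{eq:B}, and
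$\Re e(\phi,\phi)=\Re\langle(\cB+A)\phi,T\phi\rangle_{\rho,0}\geq c\|\phi\|_X^2$
by Lemma~\ref{lem:key}. We apply Lemma~\ref{lem:Lions} to
$\ell(\phi)=\langle F,T\phi\rangle_{\rho,0}$ and write $\psi=T\phi$. This gives
$U=(u,v)\in X$ with
\begin{equation}\label{eq:X}
\|U\|_X\leq\frac{1+\lambda}{c}\|F\|_Y
\end{equation}
and
\[
\langle U,A\psi\rangle_{\rho,0}=\langle\cB U-F,\psi\rangle_{\rho,0}
\qquad(\psi\in H_\rho^1(\R;\dom(A))).
\]
By density, the last identity holds for all $\psi\in L_{2,\rho}(\R;\dom(A))$.
As $A^*=-A$, it says that $U\in L_{2,\rho}(\R;\dom(A))$ and $(\cB+A)U=F$. The
two rows of this equation are
\begin{align*}
C^*v&=\cM_{00}\D u+(\cM_{00}'+\cN_{00})u+\cN_{01}v-f\in L_{2,\rho}(\R;H_0),\\
Cu&=g-\cN_{10}u-\cN_{11}v\in H_\rho^{1/2}(\R;H_1).
\end{align*}
Together with \eqref{eq:X}, they show that $U$ has the asserted regularity and
satisfies \eqref{eq:est}.

By Lemma~\ref{lem:unique}, $\overline{\cB+A}$ is bounded below, so its range is
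closed. We have just seen that this range contains the dense subspace $Y$.
Hence $\cS\in L(L_{2,\rho}(\R;H))$ and $U=\cS F$. Finally,
$\cS\in L(H_\rho^{1/2}(\R;H))$ by \eqref{eq:X} and the embeddings
$X\hookrightarrow H_\rho^{1/2}(\R;H)\hookrightarrow Y$.
\end{proof}

\begin{rem}
In \cite{TW}, the restriction of $\cS$ to $H_\rho^{1/2}(\R;H)$ is constructed
as the inverse of the closure of $\cB+A$ formed in that space. We did not need
this description, but it can be recovered afterwards with the regularisation
used there. Let $F\in H_\rho^{1/2}(\R;H)$ and $U=\cS F$. The contractions
$R_\varepsilon\coloneqq(1+\varepsilon\D)^{-1}$ tend strongly to $1$ on
$H_\rho^{1/2}(\R;H)$ as $\varepsilon\to0+$. We have
$R_\varepsilon U\in H_\rho^1(\R;\dom(A))$, and
$[\cM,R_\varepsilon]=\varepsilon R_\varepsilon\cM'R_\varepsilon$ by
\eqref{eq:comm}. Thus
\[
(\cB+A)R_\varepsilon U
=R_\varepsilon F+(1-R_\varepsilon)\cM'R_\varepsilon U+[\cN,R_\varepsilon]U
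\to F\quad\text{in }H_\rho^{1/2}(\R;H).
\]
So the closure formed in $H_\rho^{1/2}(\R;H)$, which is a restriction of
$\overline{\cB+A}$, maps $U$ to $F$.
\end{rem}

\section{Applications}\label{sec:appl}

\subsection{Weaker hypotheses and bounded commutators}

As in \cite[Section 3]{DZ}, terms of lower order can be absorbed by adding a
multiple of the identity to the test operator. In the present setting this
removes all conditions in $H_\rho^{1/2}$ from the first row of the system.

\begin{thm}\label{thm:row}
Assume Hypotheses~\ref{hyp}. Suppose that $\cN_{10}$ and $\cN_{11}$ restrict to
bounded operators between the respective $H_\rho^{1/2}$-spaces and that, for
some $c_1>0$ and $d_1\geq0$,
\begin{equation}\label{eq:Garding}
\Re\langle\cN_{11}v,v\rangle_{\rho,1/2}
\geq c_1\|v\|_{\rho,1/2}^2-d_1\|v\|_{\rho,0}^2
\qquad(v\in H_\rho^{1/2}(\R;H_1)).
\end{equation}
Then the conclusions of Theorem~\ref{thm:main} hold.
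\end{thm}

We need one further consequence of \eqref{eq:comm}.

\begin{lem}\label{lem:root}
Under Hypotheses~\ref{hyp}, we have for $w\in H_\rho^1(\R;H_0)$
\[
\|[\D^{1/2},\cM_{00}]w\|_{\rho,0}
\leq\frac{1}{2\sqrt\rho}\|\cM'\|_{L(L_{2,\rho}(\R;H))}\|w\|_{\rho,0}.
\]
\end{lem}

\begin{proof}
Balakrishnan's formula
$z^{1/2}=\frac1\pi\int_0^\infty s^{-1/2}\bigl(1-s(s+z)^{-1}\bigr)\dd s$
represents $\D^{1/2}$ on $H_\rho^1(\R;H_0)$. We apply it to $w$ and to
$\cM_{00}w$ and obtain from \eqref{eq:comm}
\[
[\D^{1/2},\cM_{00}]w
=\frac1\pi\int_0^\infty s^{1/2}(s+\D)^{-1}\cM_{00}'(s+\D)^{-1}w\dd s.
\]
Now use $\|(s+\D)^{-1}\|\leq(s+\rho)^{-1}$ and
$\int_0^\infty s^{1/2}(s+\rho)^{-2}\dd s=\pi/(2\sqrt\rho)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:row}]
Let $k_1$ be the norm of $\cN_{11}$ on $H_\rho^{1/2}(\R;H_1)$, and put
$\lambda\coloneqq(c+k_1)/c_1$ and $P\coloneqq\D+\lambda|\D|$. For
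$\phi=(u,v)\in\Phi$ we have
\begin{align*}
\langle\cB\phi,T\phi\rangle_{\rho,0}
={}&\langle\cM_{00}\D u,\D u\rangle_{\rho,0}
+\langle\cN_{11}v,P^*v\rangle_{\rho,0}
+\lambda\langle\cM_{00}\D u,u\rangle_{\rho,1/2}\\
&+\langle\cN_{10}u,P^*v\rangle_{\rho,0}
+\langle(\cM_{00}'+\cN_{00})u+\cN_{01}v,Pu\rangle_{\rho,0}.
\end{align*}
Write $E\coloneqq\|\phi\|_X(\|u\|_{\rho,1/2}+\|\phi\|_{\rho,0})$, and let
$\gamma$ denote varying constants independent of $\phi$. By \eqref{eq:pdM},
\eqref{eq:Garding} and \eqref{eq:half}, the real parts of the first two terms
add up to at least
\[
c\|\phi\|_X^2-\lambda d_1\|v\|_{\rho,0}^2\geq c\|\phi\|_X^2-\gamma E.
\]
The last two terms have modulus at most $\gamma E$, by \eqref{eq:half} and the
Cauchy--Schwarz inequality, respectively. For the third term put
$w\coloneqq\D^{1/2}u$. Then \eqref{eq:pd0} for $(w,0)$, \eqref{eq:B} and
Lemma~\ref{lem:root} give
\begin{align*}
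\Re\langle\cM_{00}\D u,u\rangle_{\rho,1/2}
&=\Re\langle\cM_{00}\D w,w\rangle_{\rho,0}
+\Re\langle[\D^{1/2},\cM_{00}]\D u,w\rangle_{\rho,0}\\
&\geq-\gamma\|u\|_{\rho,1/2}^2-\gamma\|u\|_{\rho,1}\|u\|_{\rho,1/2}
\geq-\gamma E.
\end{align*}
Since $\|u\|_{\rho,1/2}^2\leq\|u\|_{\rho,1}\|u\|_{\rho,0}$, we have
$E\leq\gamma\|\phi\|_X^{3/2}\|\phi\|_{\rho,0}^{1/2}$. By Young's inequality,
there is therefore $\omega\geq0$ such that
\[
\Re\langle\cB\phi,T\phi\rangle_{\rho,0}
\geq\frac c2\|\phi\|_X^2-\omega c\|\phi\|_{\rho,0}^2\qquad(\phi\in\Phi).
\]
With Lemma~\ref{lem:key}(a) and \eqref{eq:pd0} we arrive at
\[
\Re\langle(\cB+A)\phi,(T+\omega)\phi\rangle_{\rho,0}\geq\frac c2\|\phi\|_X^2
\qquad(\phi\in\Phi).
\]
The symbols of $T+\omega$ have modulus between $\lambda|z|$ and
$(1+\lambda+\omega/\rho)|z|$. Besides Hypotheses~\ref{hyp}, coercivity and such
bounds on the symbols, the proof of Theorem~\ref{thm:main} used only the
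boundedness of $\cN_{10}$ and $\cN_{11}$ in $H_\rho^{1/2}$. It thus applies
with $T+\omega$ in place of $T$.
\end{proof}

The commutator criterion \cite[Theorem 5.1]{TW} requires $\cM$ to commute with
$\D^{-1}$. It is the case $\cM'=0$ of the next statement.

\begin{cor}\label{cor:comm}
Assume Hypotheses~\ref{hyp}. Suppose that $\cN$ leaves $H_\rho^{1/2}(\R;H)$
invariant and that, for some $0\leq\widetilde c<c$ and $d>0$,
\[
\|[\D^{1/2},\cN]\phi\|_{\rho,0}
\leq\widetilde c\,\|\phi\|_{\rho,1/2}+d\|\phi\|_{\rho,0}
\qquad(\phi\in H_\rho^{1/2}(\R;H)).
\]
Then the conclusions of Theorem~\ref{thm:main} hold.
\end{cor}

\begin{proof}
The identity $\D^{1/2}\cN\phi=\cN\D^{1/2}\phi+[\D^{1/2},\cN]\phi$ shows that
$\cN$ is bounded on $H_\rho^{1/2}(\R;H)$. By \eqref{eq:pd0} and density,
$\Re\cN_{11}\geq c$ in $L_{2,\rho}(\R;H_1)$. The same identity for $\phi=(0,v)$
then yields
\[
\Re\langle\cN_{11}v,v\rangle_{\rho,1/2}
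\geq(c-\widetilde c)\|v\|_{\rho,1/2}^2-d\|v\|_{\rho,0}\|v\|_{\rho,1/2}.
\]
So \eqref{eq:Garding} holds with $c_1=(c-\widetilde c)/2$ and $d_1=d^2/(4c_1)$.
\end{proof}

\subsection{Eddy currents with time-dependent permeability}

Let $\Omega\subseteq\R^3$ be open, $H_0=H_1=L_2(\Omega)^3$, and $C=-\curl$ with
maximal domain. Let $\mu\colon\R\times\Omega\to[c,\infty[$ be bounded,
measurable and Lipschitz continuous in time, uniformly in space. Let $\sigma$
be a bounded operator on $L_{2,\rho}(\R;H_1)$ with $\Re\sigma\geq c>0$ which
satisfies the invariance and commutator conditions of
Corollary~\ref{cor:comm}. The choice $\cM=\diag(\mu,0)$, $\cN=\diag(0,\sigma)$
gives the eddy current system, with magnetic field $u$ and electric field $v$.
Here $\cM_{00}'$ is multiplication by the time derivative $\mu'$, and
integration by parts shows
\[
\Re\langle\D\mu u,u\rangle_{\rho,0}
=\langle(\rho\mu+\tfrac12\mu')u,u\rangle_{\rho,0}
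\qquad(u\in H_\rho^1(\R;H_0)).
\]
Hence Corollary~\ref{cor:comm} applies if $\rho\geq1+\|\mu'\|_\infty/(2c)$.
In \cite[Section 6.3]{TW} this regularity is obtained for permeabilities which
do not depend on time.

\section{Conclusion}\label{sec:concl}

The maximal regularity theorem of Trostorff and Waurick follows from one
coercivity estimate for the first order system. The block structure of $A$
makes the spatial terms cancel, the positivity of $\cM_{00}$ controls $\D u$,
and the positivity in $H_\rho^{1/2}$ absorbs what is left. The regularity
$Cu\in H_\rho^{1/2}$, whose estimate is a central step of the original proof,
is here a consequence of the second row of the equation.

\end{document}
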